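# On the off-shell $t\bar t$ background in $t\bar t+$DM searches at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dileptonic $t\bar t+$DM searches require the stransverse mass $M_{T2,W}$ to exceed $m_W$, where the narrow-width approximation predicts no $t\bar t$ events. We derive this missing background analytically. Under a stated smoothness assumption, and without expanding in $\alpha_s$, we express it through fixed-$W$-mass cross-sections. The error is $O(\Gamma_W^2)$, uniformly in the position of the cut. Near the endpoint the spectrum takes the universal form $A\,\mathrm{Re}\sqrt{m_W^2-M_{T2,W}^2+im_W\Gamma_W}$, with $A$ given explicitly by on-shell quantities. For on-shell top quarks with tree-level decays, the leading tail follows from ordinary narrow-width events by a kinematic map.

## 1 Introduction

Searches for Dark Matter (DM) produced with top quarks suppress the $t\bar t$ background by cutting on the stransverse mass [3]. Hermann [1], reporting on work with Worek [2], showed that this makes the narrow-width approximation (NWA) unreliable. At next-to-leading order (NLO) and $300\,\text{fb}^{-1}$, the full off-shell calculation leaves 19 $t\bar t$ events next to 48 from $t\bar tZ$. The NWA leaves no $t\bar t$ events and therefore gives limits that are too strong.

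The remedy has so far been numerical. Differential off-shell predictions exist at NLO [4]. At NNLO, an inclusive off-shell cross-section has been obtained with approximate two-loop amplitudes [5], while differential results use the NWA [6]. Simulations have also shown that the $W$ width shapes the $M_{T2}$ edge [7], as it does for the transverse mass of a single $W$ [8].

The closest analytic work is by Giudice, Gripaios and Mahbubani [9]. They found the square-root endpoint of the zero-width $M_{T2}$ distribution for parents at rest or with special boosts, and proposed fitting endpoints with a Breit–Wigner convolution. Width effects on an invariant-mass edge were derived in Ref. [10]. For $M_{T2}$, the difficulty is that two independent virtualities enter a variable defined by a minimisation. We are not aware of an earlier derivation of its finite-width spectrum for general production kinematics.

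We give such a derivation here, with error estimates. It shows that a single Breit–Wigner average captures the singular width dependence, and it supplies the correction needed beyond the edge.

## 2 Setup

We consider $pp\to b\bar b e^+\nu_e\mu^-\bar\nu_\mu+X$ with massless leptons, no QED radiation and a perfect detector. The charged leptons have momenta $p_i$ and the neutrinos $q_i$, with $k_i=p_i+q_i$. Bold symbols are transverse vectors, and $\mathbf P=\mathbf q_1+\mathbf q_2$. We write
$$m=m_W,\qquad \gamma=m_W\Gamma_W,\qquad Q_i^2=k_i^2,\qquad x_i=Q_i^2-m^2,$$
$$S=M_{T2,W}^2=\min_{\mathbf q_1'+\mathbf q_2'=\mathbf P}\ \max_i\ 2\left(|\mathbf p_i||\mathbf q_i'|-\mathbf p_i\cdot\mathbf q_i'\right).$$

Extracting the two $W$ denominators from the full cross-section gives
$$d\sigma=C(x_1)C(x_2)\,\rho(x,\Omega,z)\,dx_1dx_2\,d\Omega\,d\nu(z),\qquad C(x)=\frac{\gamma/\pi}{x^2+\gamma^2}.\tag{1}$$
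Here $\Omega_i$ is the neutrino direction in the rest frame of $k_i$, and $d\Omega$ is the normalised uniform measure on the two spheres. All other variables are collected in $z$. The weight $\rho$ contains all cuts except that on $S$ and vanishes outside phase space. Eq. (1) defines $\rho$, so no diagram has been dropped. Boosting from the rest frame of $k_i$ gives
$$\mathbf p_i=\tfrac12(\mathbf k_i-L_i\Omega_i),\qquad \mathbf q_i=\tfrac12(\mathbf k_i+L_i\Omega_i),\qquad L_iL_i^T=Q_i^2\,\mathbb 1+\mathbf k_i\mathbf k_i^T,\tag{2}$$
where $\mathbf k_i$ and the $2\times3$ matrices $L_i$ depend only on $x$ and $z$.

We make one assumption.

**(H)** The variables $z$ can be chosen such that $\nu$ has finite total variation and $\rho,\mathbf k_i,L_i$ are bounded. These functions are smooth in $\Omega$, and in each $x_j$ while $|x_j|<\delta$, for some $\delta>0$. Each derivative is uniformly bounded.

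This is the usual premise of a pole expansion, applied to smoothed cuts. Sharp cuts are treated in Section 4. No smoothness in $z$ is required, so the resonant top propagators can be absorbed in $\nu$.

For on-shell top quarks with tree-level decays, (H) holds for any finite production measure. Let $z$ consist of the production momenta and the $b$ directions in the top rest frames. Then $k_i$ is linear in $Q_i^2$, and the decay weight is smooth near $Q_i=m$. For QCD corrections to the decays and for non-resonant diagrams, we assume (H) rather than derive it.

Our building blocks are the cross-sections at fixed virtualities,
$$u(s;x_1,x_2)=\int d\nu\,d\Omega\;\rho\,\theta(S-s),\qquad g=-\partial_su.\tag{3}$$
In particular, $u(s;0,0)$ is the prediction with both $W$ bosons in the NWA. We fix $0<s_0<m^2$ and always take $s\ge s_0$. The constants $K,c>0$ and all $O$-terms depend only on $s_0$ and the bounds in (H). We set $m=1$ in error estimates.

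**A dual formula for $M_{T2}$.** For a transverse unit vector $\mathbf n$ of azimuth $\phi$, define
$$a_i=-\mathbf n\cdot\mathbf p_i,\qquad h=\frac1{4a_1}+\frac1{4a_2},\qquad w_i=\frac1{4a_ih}.$$
We call $\mathbf n$ admissible if $a_1,a_2>0$. In that case $w_i>0$ and $w_1+w_2=1$. We claim that $\mathbf n\cdot\mathbf P/h\le S$ for every admissible $\mathbf n$, and that whenever $S>0$,
$$S=\max_{\mathbf n\ \text{admissible}}\frac{\mathbf n\cdot\mathbf P}{h}.\tag{4}$$
This is a convex dual of the allowed-region picture of Ref. [11], and an alternative to the quartic solution of Ref. [12].

To prove it, note that the mirror image $\mathbf r_i=\mathbf p_i+2a_i\mathbf n$ has length $|\mathbf p_i|$. Hence $\mathbf r_i\cdot\mathbf q\le|\mathbf p_i||\mathbf q|$, which reads
$$4a_i\,\mathbf n\cdot\mathbf q\le M_T^2(\mathbf p_i,\mathbf q),$$
with equality for $\mathbf q$ along $\mathbf r_i$. Summing over the two sides gives $\mathbf n\cdot\mathbf P\le Sh$.

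Conversely, let $0<s<S$. The sets $\Pi_i=\{\mathbf q:M_T^2(\mathbf p_i,\mathbf q)\le s\}$ are filled parabolas. The supremum of $\mathbf n\cdot\mathbf q$ on $\Pi_i$ is $s/(4a_i)$ if $a_i>0$ and infinite otherwise. Since $\mathbf P$ lies outside the convex set $\Pi_1+\Pi_2$, there is a separating direction. It must be admissible and satisfy $\mathbf n\cdot\mathbf P\ge sh$. Letting $s\to S$ proves Eq. (4). The maximum is attained because $\mathbf n\cdot\mathbf P/h\le4|\mathbf P|\min_i a_i$.

The maximiser is unique. At a stationary point of $\mathbf n\cdot\mathbf P/h$ with value $s>0$, the function $F=\mathbf n\cdot\mathbf P-sh$ satisfies
$$F=F_\phi=0,\qquad F_{\phi\phi}=-s\sum_i\frac{|\mathbf p_i|^2}{2a_i^3}<0.$$
Every such point is thus a nondegenerate maximum. The admissible directions with $\mathbf n\cdot\mathbf P>0$ form a single arc, so there is only one. Consequently $S$ is a smooth function of the momenta wherever $S>0$. At the maximiser $a_i\ge S/(4|\mathbf P|)$, so $h\le K$ and $w_i\ge c$ for $S\ge s_0$.

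Now set
$$\kappa_i=\mathbf n\cdot\mathbf k_i,\qquad E_i=\sqrt{Q_i^2+\kappa_i^2},\qquad N_i=L_i^T\mathbf n/E_i,\qquad \cos\theta_i=N_i\cdot\Omega_i,$$
where $N_i$ is a unit vector by Eq. (2). Then $2a_i=E_i\cos\theta_i-\kappa_i$ and $2\,\mathbf n\cdot\mathbf q_i=E_i\cos\theta_i+\kappa_i$. Eq. (4) becomes
$$S=\max_{\mathbf n}\ \sum_iw_i\left(Q_i^2-E_i^2\sin^2\theta_i\right).\tag{5}$$
Thus $S$ is bounded by a weighted mean of the two $W$ virtualities. Off-shell top quarks with on-shell $W$ bosons give no tail at all.

**Regularity.** Let $\nabla$ be the gradient in $\Omega$, and let $\partial_j=\partial/\partial x_j$ at fixed $\Omega$ and $z$. Since $F=\sum_i[\kappa_i+a_i-s/(4a_i)]$, the envelope theorem gives
$$h\,\nabla_iS=\tfrac12E_i\left(1+\frac{S}{4a_i^2}\right)(N_i-\cos\theta_i\,\Omega_i).\tag{6}$$
Admissibility implies $E_i\ge a_i>0$ and excludes $\Omega_i=-N_i$. Critical points therefore have $\Omega_i=N_i$ for both $i$. There,
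$$h\,\mathrm{Hess}\,S=F_{\Omega\Omega}-F_{\Omega\phi}F_{\Omega\phi}^T/F_{\phi\phi}.$$
The first term is negative definite and the second has rank at most one. The Hessian is hence negative definite on a three-dimensional subspace.

By the Morse lemma with parameters [13], every point has local angular coordinates of one of two kinds. Either $S$ is itself a coordinate, or $S=H(\tau)-|y|^2$ with $\tau\in\mathbb R$ and $y\in\mathbb R^3$. The coordinates and $H$ depend smoothly on $(\mathbf k_i,L_i)$. Finitely many charts suffice, because the points $(\mathbf k_i,L_i,\Omega)$ with $S\ge s_0$ lie in a compact subset of $\{S>0\}$.

After a partition of unity, charts of the first kind contribute smooth terms to $u$. Those of the second kind contribute $\int d\tau\,I(H-s)$, where for a smooth weight $\tilde\rho$,
$$I(D)=\int_{|y|^2<D}\tilde\rho\,d^3y,\qquad I'(D)=\tfrac12D_+^{1/2}\int_{|e|=1}\tilde\rho(\sqrt D\,e)\,de.\tag{7}$$
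Here $D_+=\max(D,0)$. We conclude:

**(R)** The function $u$ is continuously differentiable in $s$, and in each $x_j$ while $|x_j|<\delta$. These derivatives are uniformly bounded and Hölder continuous with exponent $1/2$ in the same variables. Taking $\rho=1$ also shows that $S$ has a bounded density with respect to $d\Omega$ on $S\ge s_0$.

## 3 Off-shell Spectrum

Our main result is that, under (H) and uniformly in $s\ge s_0$,
$$\boxed{\begin{aligned}\sigma(S>s)={}&\int dx\,C(x)\,u(s;x,x)\\&+\frac\gamma\pi\int\frac{dx}{x^2}\big[u(s;x,0)+u(s;0,x)-u(s;x,x)-u(s;0,0)\big]+O(\gamma^2).\end{aligned}}\tag{8}$$
The first term averages the NWA over one *common* $W$ mass. The second is linear in $\gamma$. It converges absolutely, since by (R) the bracket is $O(|x|^{3/2})$.

For a cut $M_{T2,W}>M\ge m$, put $\Delta=M^2-m^2$. The width dependence can then be given in closed form, uniformly in $M$:
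$$\sigma(M_{T2,W}>M)=\gamma\,T+A\left[\tfrac23\,\mathrm{Re}\,(-\Delta+i\gamma)^{3/2}+\gamma\sqrt\Delta\right]+O(\gamma^2),\tag{9}$$
$$T=\frac1\pi\int_\Delta^\infty\frac{dx}{x^2}\left[u(M^2;x,0)+u(M^2;0,x)\right].\tag{10}$$
At $M=m$ the second term in Eq. (9) equals $-\frac{\sqrt2}3A\gamma^{3/2}$, so an expansion in integer powers of the width fails there. On both sides of the edge, the spectrum is
$$\frac{d\sigma}{dS}=A\,\mathrm{Re}\sqrt{m^2-S+i\gamma}+O(\gamma)+O\!\left((m^2-S)_+^{3/2}\right).\tag{11}$$
The coefficient is that of the NWA endpoint,
$$A=\frac m{8\pi}\int d\nu\int_0^{2\pi}d\phi\;\rho(0,N_1,N_2,z)\,\frac{\sqrt{\sum_iw_i(m^2+\mathbf k_i^2)/E_i^2}}{w_1w_2E_1^2E_2^2}.\tag{12}$$
It is evaluated at $x=0$, with $w_i=(E_i+\kappa_i)/\sum_j(E_j+\kappa_j)$. Boosts, recoil against radiation and spin correlations enter the leading line shape only through $A$.

The reason behind these formulae is that a convex combination of two independent Cauchy variables has the same Cauchy distribution. The event-dependent weights in Eq. (5) therefore drop out at the edge. We now turn this observation into a proof.

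**A flow that preserves $M_{T2}$.** We differentiate Eq. (5) at fixed $\mathbf n$, using $\sum_i\partial_jw_i=0$ and $E_i\sin\theta_i=|\Omega_i\times L_i^T\mathbf n|$. This gives
$$\partial_jS=w_j+O\Big(|x|+\sum_iE_i\sin\theta_i\Big)=w_j+O(|x|+|\nabla S|),$$
where the last step uses Eq. (6). Recall that $w_j\ge c$. After reducing $\delta$ and choosing a large constant $b$, both
$$B_j=\partial_jS+b|\nabla S|^2$$
are bounded below by a positive constant for $|x_1|,|x_2|<\delta$. The vector field
$$V=B_2\,\partial_1-B_1\,\partial_2+b\,(\partial_2S-\partial_1S)\,\nabla S\cdot\nabla\tag{13}$$
then satisfies $VS=0$ identically. It raises $Q_1^2$ and lowers $Q_2^2$.

Let $\chi$ be a smooth function supported in $|x|<\delta$ and equal to one for $|x|\le\delta/2$. Put $v_0=\chi(x_1)\chi(x_2)u$. Its Fourier transform is
$$\hat v_0(\omega)=\int d\nu\,d^2x\,d\Omega\;e^{-i\omega\cdot x}\,\chi(x_1)\chi(x_2)\,\rho\,\theta(S-s).$$
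If $\omega_1\omega_2\le0$, then $|V(\omega\cdot x)|=|\omega_1B_2-\omega_2B_1|\ge c|\omega|$. We may therefore integrate by parts along $V$ repeatedly, gaining a factor $1/|\omega|$ each time. There are no boundary terms, and $V$ annihilates every function of $S$. The step function can be approximated by smooth ones because $S$ has a bounded density. For every $l$ we obtain
$$|\hat v_0(\omega)|\le K_l(1+|\omega|)^{-l}\qquad\text{for }\omega_1\omega_2\le0.\tag{14}$$

The same bound holds for the transform of $\chi(x_1)\chi(x_2)g$. To see this, use the indicator of $s<S\le s'$ in place of the step function. Its support has angular volume $O(s'-s)$ by (R), so we can divide by $s'-s$ and let $s'\to s$.

**Proof of Eq. (8).** The error in Eq. (8) is $\mathcal R[u]$, where
$$\begin{aligned}\mathcal R[v]={}&\iint C(x_1)C(x_2)\,v\,dx_1dx_2-\int C(x)\,v(x,x)\,dx\\&-\frac\gamma\pi\int\frac{dx}{x^2}\big[v(x,0)+v(0,x)-v(x,x)-v(0,0)\big].\end{aligned}$$
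We split $u=v_0+v_1+v_2$, with $v_1=(1-\chi(x_1))u$ and $v_2=\chi(x_1)(1-\chi(x_2))u$.

To treat $v_0$, we evaluate $\mathcal R$ on plane waves. Using $\int C(x)e^{i\omega x}dx=e^{-\gamma|\omega|}$ and $\int(\cos\omega x-1)x^{-2}dx=-\pi|\omega|$, we find
$$\mathcal R[e^{i\omega\cdot x}]=\psi\big(\gamma(|\omega_1|+|\omega_2|)\big)-\psi\big(\gamma|\omega_1+\omega_2|\big),\qquad\psi(y)=e^{-y}-1+y.\tag{15}$$
This vanishes exactly for $\omega_1\omega_2\ge0$. Elsewhere it is bounded by $\gamma^2|\omega|^2$, and there Eq. (14) applies. Fourier inversion gives $\mathcal R[v_0]=O(\gamma^2)$. To justify the inversion, convolve $v_0$ with a smooth approximate identity. The bound is independent of the smoothing, and (R) allows it to be removed by dominated convergence.

Since $v_1$ vanishes for $|x_1|\le\delta/2$, we have
$$\begin{aligned}\mathcal R[v_1]={}&\iint C(x_1)C(x_2)\,[v_1(x_1,x_2)-v_1(x_1,0)]\,dx_1dx_2\\&+\int\Big(C(x)-\frac\gamma{\pi x^2}\Big)[v_1(x,0)-v_1(x,x)]\,dx.\end{aligned}$$
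The second integral is $O(\gamma^3)$. In the first we symmetrise in $x_2$, after which (R) bounds the bracket by $K\min(|x_2|^{3/2},1)$. The $x_2$ integral is then $O(\gamma)$, and the $x_1$ integral over $|x_1|>\delta/2$ supplies another factor $\gamma$. The term $v_2$ is treated in the same way. This proves Eq. (8).

We also need the differential statement
$$\frac{d\sigma}{dS}\Big|_{S=s}=\int dx\,C(x)\,g(s;x,x)+O(\gamma).\tag{16}$$
For its proof, split $g$ like $u$. The two outer pieces contribute $O(\gamma)$ to each side because $g$ is bounded. For the central piece, the difference has the Fourier multiplier $e^{-\gamma(|\omega_1|+|\omega_2|)}-e^{-\gamma|\omega_1+\omega_2|}$. This vanishes for $\omega_1\omega_2\ge0$ and is at most $2\gamma|\omega|$ otherwise. The bound (14) for $g$ completes the argument.

**The endpoint for equal masses.** Let $Q_1=Q_2=Q$ with $|Q^2-m^2|<\delta$. By Eq. (5), $S\le Q^2$, with equality exactly on the closed curve $\Omega_i=N_i(\phi)$. The curve has no self-intersections because the maximiser is unique. Its velocity follows from the Gram determinant:
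$$|N_i'|^2=\frac{\det L_iL_i^T}{E_i^4}=\frac{Q^2(Q^2+\mathbf k_i^2)}{E_i^4}.$$

To second order, Eq. (5) identifies $Q^2-S$ with the squared distance from this curve in the metric $\sum_iw_iE_i^2\,|d\Omega_i|^2$. The Morse lemma therefore gives coordinates $(\phi,y)$ with $S=Q^2-|y|^2$.

To leading order, the region $S>Q^2-\epsilon$ is a tube with cross-sectional volume $\frac{4\pi}3\epsilon^{3/2}$ and length element $(\sum_iw_iE_i^2|N_i'|^2)^{1/2}d\phi$. The volume element of the metric is $(4\pi)^2w_1w_2E_1^2E_2^2\,d\Omega$. Terms odd in $y$ cancel in Eq. (7). With $\epsilon=m^2+x-s$, we obtain
$$u(s;x,x)=\tfrac23A(x)\,\epsilon_+^{3/2}+O(\epsilon_+^{5/2}),\qquad g(s;x,x)=A(x)\,\epsilon_+^{1/2}+O(\epsilon_+^{3/2}).\tag{17}$$
The coefficient $A(x)$ is smooth, and $A(0)$ is the expression (12).

As a check, take isotropic decays with $\mathbf k_1=\mathbf k_2=0$ and total cross-section $\sigma$. Eq. (12) gives $A=\sigma/m^3$. In this case one also has $S=m^2\sin\vartheta_1\sin\vartheta_2\cos^2(\varphi/2)$, in terms of the lepton polar angles and their azimuthal separation. The region $S>m^2(1-\epsilon)$ is approximately an ellipsoid of volume $\frac{16\pi}3\epsilon^{3/2}$, on which the probability density is $1/(8\pi)$. Its probability is $\frac23\epsilon^{3/2}$, in agreement.

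**Proof of Eqs. (9) and (11).** Write $\Delta=s-m^2$. Eq. (17) and the boundedness of $g$ give, for all $x$,
$$g(s;x,x)=A\,(x-\Delta)_+^{1/2}+O\big(|x|^{3/2}+(-\Delta)_+^{3/2}\big).$$
We insert this in Eq. (16). The first error term is $O(\gamma)$ for $|x|<\delta$. For $|x|>\delta$, both $g$ and the square root contribute only $O(\gamma)$. Poisson's formula for the upper half-plane,
$$\int dx\,C(x)\,(x-\Delta)_+^{1/2}=\mathrm{Re}\sqrt{-\Delta+i\gamma},$$
then proves Eq. (11).

For $\Delta\ge0$, Eq. (5) shows that $u$ vanishes unless $\max_ix_i>\Delta$. Eq. (8) reduces to
$$\sigma(S>s)=\gamma T+\int_\Delta^\infty dx\,\Big(C(x)-\frac\gamma{\pi x^2}\Big)u(s;x,x)+O(\gamma^2).$$
Here $u(s;x,x)=\frac23A(x-\Delta)^{3/2}+O(x^{5/2})$. The remainder contributes at most
$$K\gamma^3\int_0^\infty\frac{x^{1/2}\,dx}{x^2+\gamma^2}=O(\gamma^{5/2}).$$
Call the leading term $AJ(\Delta)$. Then $J(\infty)=0$ and
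$$-J'(\Delta)=\mathrm{Re}\sqrt{-\Delta+i\gamma}-\frac{\gamma}{2\sqrt\Delta}.$$
Integration gives $J=\frac23\mathrm{Re}(-\Delta+i\gamma)^{3/2}+\gamma\sqrt\Delta$, which proves Eq. (9).

## 4 Exclusion Limits

The limits of Refs. [1, 2] use sharp cuts, including $M_{T2,W}>90$ GeV, and are binned in observables such as $\cos\theta^*_{ll}$. For any such bin, with fixed $M>m$, the yield is
$$\sigma_{\rm bin}=\gamma\,T_{\rm bin}+O(\gamma^2\ln\gamma),\tag{18}$$
where $T_{\rm bin}$ is Eq. (10) with the cuts of that bin. Instead of (H), this requires only that $u$ be bounded, and uniformly Lipschitz in each $x_j$ at $x_j=0$.

To see this, recall that $u$ vanishes unless some $x_i>\Delta$. The region where both exceed $\Delta$ contributes $O(\gamma^2)$. Where only $x_1$ does, replacing $u(x_1,x_2)$ by $u(x_1,0)$ costs $O(\gamma)\int C(x_2)\min(|x_2|,1)\,dx_2=O(\gamma^2\ln\gamma)$. Replacing $C(x_1)$ by $\gamma/(\pi x_1^2)$ costs $O(\gamma^3)$. The region where only $x_2$ exceeds $\Delta$ is symmetric.

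For on-shell top quarks with tree-level decays and massless $b$ quarks, $T_{\rm bin}$ can be computed from the NWA events themselves. Let $t$ be the top momentum. By the familiar $V-A$ structure [14], the decay spin-density matrix is $(b\cdot q)/(x^2+\gamma^2)$ times a matrix that depends only on $t$ and $p$. The factor $2b\cdot q=(t-p)^2$ also depends only on $t$ and $p$.

In the rest frame of $t-p$, let $\alpha$ be the angle between the neutrino and the charged lepton, and $\beta$ the azimuth around the lepton. Then
$$Q^2=t\cdot p\,(1-\cos\alpha),\qquad d\Phi_3\propto\frac{d^3p}{p^0}\,d\beta\,\frac{dQ^2}{t\cdot p}.$$
At fixed $t$, $p$ and $\beta$, the only dependence on $Q^2$ is therefore the factor $C(x)$ on $0\le Q^2\le2t\cdot p$. The NWA replaces this factor by $\delta(x)$. Any $(t,p,\beta)$ that allows $Q>m$ also allows $Q=m$, and so is populated in the NWA.

Given an uncut NWA event $\mathcal E$, let $\mathcal E_{i,x}$ be the event in which the $b\nu$ pair of decay $i$ is rotated, at fixed $\beta$, until $Q_i^2=m^2+x$. It follows that
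$$T_{\rm bin}=\frac1\pi\int d\sigma_{\rm NWA}(\mathcal E)\sum_{i=1}^2\int_\Delta^\infty\frac{dx}{x^2}\;\theta(2t_i\cdot p_i-m^2-x)\;\Theta_{\rm bin}(\mathcal E_{i,x}),\tag{19}$$
where $\Theta_{\rm bin}$ imposes the cuts. The $O(\gamma)$ change in the total top width affects $\sigma_{\rm bin}$ only at $O(\gamma^2)$.

Related tools restore widths using matrix elements and momentum mappings [15]. Eq. (19) needs no matrix-element reweighting. It preserves all spin correlations and holds for production at any order, including NNLO. It can be applied to the calculation with NLO production and LO decays in Ref. [1], in which no event passed the cuts. Single- and non-resonant top contributions are contained in Eq. (10), but not in Eq. (19). They may be sizeable for hard cuts, and we do not estimate them here.

Eq. (11) also relates the region just above the edge to the region just below it. For $A\ne0$ and small $\Delta\ge0$,
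$$\frac{(d\sigma/dS)_{m^2+\Delta}}{(d\sigma/dS)_{m^2-\Delta}}=\frac{\gamma}{\Delta+\sqrt{\Delta^2+\gamma^2}}\left[1+O\!\left((\Delta^2+\gamma^2)^{1/4}\right)\right].\tag{20}$$
Scale choices, parton distributions and the top mass cancel from the leading term. This gives a parameter-free test of off-shell calculations. At a cut of 90 GeV the expansion parameter $\sqrt\Delta/m$ is already about $0.5$, so Eqs. (9) and (18) should be used there instead.

## 5 Conclusions

Refs. [1, 2] established numerically that the NWA misses the $t\bar t$ background above the $M_{T2,W}$ edge. We have derived this background analytically and reduced the error from first to second order in $\Gamma_W$, uniformly down to and across the edge. The leading line shape is universal and is normalised by the NWA. For on-shell top quarks with tree-level decays, the leading tail is fixed by the NWA events that fail the cut.

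The uniform results rest on (H), which we have verified for on-shell top quarks with tree-level decays and assumed otherwise. The error estimates are asymptotic, and their constants have not been evaluated. Detector resolution and QED radiation are not included, and we have not computed new numerical limits. Eqs. (10) and (19) provide the $t\bar t$ input for such a computation.
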